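\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}
\newtheorem{mainthm}{Theorem}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\overline{\mathcal{R}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Ins}{I_{\mathrm{ns}}}

\begin{document}

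\title{Line defects and the classification of universal $K$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the universal solutions of the reflection equation for the quantum group of any symmetrizable Kac--Moody algebra at generic $q$, by reconstructing a generalized Satake diagram from the monodromy around the associated line defect. In finite type this proves a conjecture of Regelskis and Vlaar, with a necessary enlargement of the set of parameters. As an application, we classify the invertible constant solutions of the reflection equation for the orthogonal and symplectic $R$-matrices.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The reflection equation first arose as the integrability condition for particles scattering on a half-line. It has since appeared in the theory of quantum symmetric spaces \cite{Nou96,KS09}, of quantum character varieties \cite{BZBJ18} and of skein modules with defects \cite{CJR26}. We begin with its most elementary form.

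\begin{definition}
Let $V$ be a representation of a quantum group, with braiding $\check R\in\End(V\otimes V)$. A \textit{constant solution of the reflection equation} is an operator $A\in\End(V)$ such that
\begin{equation}\label{eq:RE}
\check R\,(A\otimes 1)\,\check R\,(A\otimes 1)=(A\otimes 1)\,\check R\,(A\otimes 1)\,\check R .
\end{equation}
\end{definition}

The problem of listing all solutions goes back at least to Kulish--Sasaki--Schwiebert \cite{KSS93}. Mudrov solved it for the vector representation of $\mathfrak{gl}_N$ \cite{Mud02}. Our results settle it, for invertible $A$, in the other classical types.

\begin{mainthm}[Corollary \ref{cor:BCD}]\label{main:BCD}
Let $V$ be the vector representation of $U_q(\mathfrak{sp}_N)$, or of $U_q(\mathfrak{so}_N)$ with $N\geq5$. Up to a scalar, and up to the diagram symmetry in Type D, every invertible solution of \eqref{eq:RE} is the value on $V$ of the universal $K$-matrix of a generalized Satake diagram with admissible parameters.
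\end{mainthm}

The diagrams and parameters are listed in Definitions \ref{def:GSat} and \ref{def:admissible}. We deduce Theorem \ref{main:BCD} from a classification which is uniform in the Lie type, and which we describe next.

\subsection{Line defects from universal $K$-matrices}

Chen, Jordan and Romaidis \cite{CJR26} construct skein theory in the presence of a line defect. Their main examples come from a coideal subalgebra $B\subset U_q\mathfrak g$ with a \textit{universal $K$-matrix}. This is an invertible operator $\cJ$, defined on all representations, which commutes with $B$ and satisfies
\begin{equation}\label{eq:standard}
\Delta(\cJ)=\cR_{21}\,\cJ_2\,\cR\,\cJ_1 ,
\end{equation}
possibly up to a twist by a diagram automorphism. The operator $\cJ$ is the coupon picked up by a strand which winds once around the defect. One calls $B$ \textit{quasi-triangular} if moreover the first leg of $\cR_{21}\cJ_2\cR$ lies in $B$ \cite{Kol20}.

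\begin{question}\label{q:main}
What are all the universal $K$-matrices, and all the quasi-triangular coideal subalgebras?
\end{question}

Following Bao--Wang \cite{BW18}, Balagovi\'c and Kolb \cite{BK19} constructed universal $K$-matrices for the quantum symmetric pairs of Letzter \cite{Let02}, which are indexed by Satake diagrams. Regelskis and Vlaar \cite{RV20} extended the construction to \textit{generalized} Satake diagrams. They conjectured that in finite type these account for all coideal subalgebras with a universal $K$-matrix. Appel and Vlaar \cite{AV22} then found a form of \eqref{eq:standard} which makes sense for Kac--Moody algebras, and extended the construction to that setting. We prove the converse in the same generality.

\begin{mainthm}[Theorem \ref{thm:classification} and Corollary \ref{cor:finite}]\label{main:class}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra and let $J$ be a universal $K$-matrix of $U_q\mathfrak g$, twisted by any diagram automorphism. Then the largest coideal subalgebra intertwined by $J$ is the algebra $B_{\gamma,\sigma}$ of a generalized Satake diagram with admissible parameters $\gamma,\sigma$. These data determine $J$ up to a character of the weight lattice modulo the root lattice. Every quasi-triangular coideal subalgebra becomes equal to some $B_{\gamma,\sigma}$ after adjoining group-like elements.
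\end{mainthm}

We make no assumption on the behaviour of $J$ as $q\to1$.

\subsection{Exceptional parameters}

Our admissible parameters form a larger set than the one used in \cite{BK19,RV20}, and the conjecture would be false with the smaller set (Example \ref{eg:B}). The extra solutions are obtained by labelling the defect with a non-trivial one-dimensional module.

\begin{mainthm}[Theorem \ref{thm:twist}]\label{main:twist}
If the parameters $(\gamma,0)$ are realized by a universal $K$-matrix, then so are all admissible parameters $(\gamma,\sigma)$.
\end{mainthm}

The hypothesis is the existence theorem of \cite{AV22}, recalled as Theorem \ref{thm:existence}. Together with it, Theorems \ref{main:class} and \ref{main:twist} answer Question \ref{q:main} completely. The exceptional values themselves are not new. In split affine types they are the boundary conditions of Baseilhac--Belliard \cite{BB10}, and in Type AI they are the one-dimensional modules of non-classical type of \cite{IK05}. We show that nothing else occurs.

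\subsection{Relation to earlier work and outlook}

\subsubsection{The method}
In \cite[\S5.1]{CJR26}, the defect of a symmetric pair is analysed through its quantum moment map: one wraps a strand around the defect and takes matrix coefficients, and thereby recovers the involution one started from. We apply the same wrapping to an unknown defect. The coefficients at extremal vectors produce an involution of the weight lattice. The coefficients one step further produce Letzter's generators.

Several ingredients have earlier sources. Coideal subalgebras were built from solutions of the reflection equation by Noumi \cite{Nou96} and Kolb--Stokman \cite{KS09}. Reading a Weyl group element off extremal matrix coefficients is a standard device for quantized function algebras \cite{Jos95}. The arguments of Section \ref{subsec:Iwasawa} are modelled on those of Letzter and Kolb \cite{Let02,Kol14}. Letzter's characterization of her algebras assumes that they specialize to a given symmetric pair, whereas here the pair has to be found.

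\subsubsection{Other classification results}
The closest results known to us concern the vector representation in Type A, namely \cite{Mud02} and its affine counterpart \cite{RV18}. Both proceed by solving the equations for the matrix entries. We know of no earlier classification of universal solutions in general type. In affine type, our theorem concerns universal solutions only. We do not address whether every matrix solution with spectral parameter comes from a universal one.

\subsubsection*{Conventions:}
\begin{itemize}
\item We work over the algebraic closure $\kk$ of $\C(q)$, with a compatible choice of the powers $q^r$, $r\in\Q$.
\item A \textit{coideal} of a Hopf algebra $U$ is a subspace $C$ with $\Delta(C)\subset C\otimes U$. Thus $(\id\otimes\eta)\Delta$ preserves $C$ for every linear functional $\eta$ on $U$.
\item The \textit{weights of a vector} are the weights of its non-zero homogeneous components.
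\end{itemize}

\section{Prerequisites}

In this section, we fix notation for quantum groups and define the two kinds of objects that we will match.

\subsection{Quantum groups}

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. Fix a lattice $P$ of finite rank with a non-degenerate symmetric $\Q$-valued form, and linearly independent elements $\alpha_i\in P$. We require that $(\alpha_i,\alpha_i)\in2\Z_{>0}$, that $2(\alpha_i,\lambda)/(\alpha_i,\alpha_i)\in\Z$ for all $\lambda\in P$, and that this number is $a_{ij}$ for $\lambda=\alpha_j$. Write $Q$ for the root lattice, $W$ for the Weyl group and $\leq$ for the dominance order. The dominant weights generate $P$. A dominant weight is \textit{regular} if it pairs positively with every $\alpha_i$.

The quantum group $U$ has generators $E_i$, $F_i$ and $K_\mu$ for $\mu\in P$. We put $K_i=K_{\alpha_i}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. We follow the conventions of \cite{Lus93}, so that $K_\mu$ acts on vectors of weight $\nu$ by $q^{(\mu,\nu)}$ and
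\[
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
The subalgebras $U^\pm$ and $U^{\geq0}$ have their usual meaning, and $\varepsilon$ is the counit. Let $V_\lambda$ be the simple module of dominant highest weight $\lambda$, with highest weight vector $v_\lambda$. Direct sums of these modules form a tensor category $\cO$.

There are linear maps $r_i,r_i':U^+\to U^+$ of weight $-\alpha_i$ such that
\begin{equation}\label{eq:r}
\Delta(y)=y\otimes1+\sum_i r_i(y)K_i\otimes E_i+\cdots,\qquad
[y,F_i]=\frac{r_i(y)K_i-K_i^{-1}r_i'(y)}{q_i-q_i^{-1}},
\end{equation}
where the omitted terms have degree at least two in the second leg. Let $T_w=T''_{w,1}$ denote Lusztig's automorphisms. We use the following standard facts \cite[1.2.13, 1.2.15, 3.1.6, 38.1.6, 40.1.2].
\begin{itemize}
\item[(F1)] Each $r_i$ commutes with each $r'_j$. An element of $U^+$ killed by all $r_i$, or by all $r_i'$, is a scalar.
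\item[(F2)] Up to a scalar, $r_i$ is adjoint to right multiplication by $E_i$, for a form which is non-degenerate on each weight space of $U^+$.
\item[(F3)] If $w\alpha_i>0$ then $T_w(E_i)\in U^+$. If $y$ and $T_j^{-1}(y)$ both lie in $U^+$, then $r_j(y)=0$.
\end{itemize}

The universal $R$-matrix is $\cR=\kappa\sum_{\beta\geq0}\Theta_\beta$. Here $\kappa$ acts on vectors of weight $(\mu,\nu)$ by $q^{(\mu,\nu)}$, and $\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta$, with $\Theta_0=1$ and $\Theta_{\alpha_i}=(q_i-q_i^{-1})F_i\otimes E_i$. It satisfies
\[
\cR\Delta=\Delta^{\mathrm{op}}\cR,\qquad(\Delta\otimes\id)\cR=\cR_{13}\cR_{23},\qquad(\id\otimes\Delta)\cR=\cR_{13}\cR_{12}.
\]
For $V\in\cO$ we also regard $\cR$ as an automorphism of the right $U$-module $U\otimes V$. If $v$ has weight $\mu$, it is given by the finite sum
\begin{equation}\label{eq:R}
\cR(1\otimes v)=\sum_{\beta\geq0}(K_{\mu+\beta}\otimes1)\,\Theta_\beta\,(1\otimes v).
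\end{equation}

\subsection{Universal $K$-matrices}

A \textit{diagram automorphism} is an isometry $\tau$ of $P$ which permutes the simple roots. It defines an algebra automorphism $\psi$ of $U$ by
\[
\psi(E_{\tau i})=F_i,\qquad\psi(F_{\tau i})=E_i,\qquad\psi(K_{\tau\mu})=K_{-\mu}.
\]
This automorphism reverses the coproduct, and $(\psi\otimes\psi)\cR=\cR_{21}$. We put
\[
\cR^\psi=(\psi\otimes\id)\cR,\qquad\bR=(\psi^{-1}\otimes\id)\cR=(\cR^\psi)_{21}.
\]
The identities for $\cR$ hold weight by weight, so we may apply $\psi^{\pm1}$ to any one of their legs.

\begin{definition}\label{def:K}
A ($\tau$-twisted) \textit{universal $K$-matrix} is a natural automorphism $J$ of the forgetful functor on $\cO$ whose action on tensor products is
\begin{equation}\label{eq:K}
\Delta(J)=J_2\,\cR^\psi J_1 .
\end{equation}
We write $C_J$ for the largest coideal contained in the subalgebra $\{u\in U: Ju=\psi(u)J\}$.
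\end{definition}

Sums and products of coideals are coideals, so $C_J$ exists and is a subalgebra. Equation \eqref{eq:K} is the semi-standard form of \cite{AV22}. In finite type it is equivalent to \eqref{eq:standard} and its twisted variants, as we recall in Section \ref{subsec:finite}.

\subsection{Generalized Satake diagrams}

For $X\subset I$, let $Q_X$ be the lattice spanned by the $\alpha_j$ with $j\in X$. Let $U_X$ be generated by the corresponding $E_j,F_j,K_j^{\pm1}$, and $U_X^+$ by the $E_j$. If $X$ is of finite type, $w_X$ denotes the longest element of its Weyl group.

\begin{definition}[\cite{RV20,AV22}]\label{def:GSat}
A \textit{generalized Satake diagram} $(X,\tau)$ consists of a subset $X\subset I$ of finite type and a diagram automorphism $\tau$ such that:
\begin{enumerate}
\item $\tau^2=1$, and $\tau=-w_X$ on $Q_X$;
\item with $\theta=-\tau w_X$, there are no $i\notin X$ and $j\in X$ for which $\theta\alpha_i=-\alpha_i-\alpha_j$ and $a_{ij}=-1$.
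\end{enumerate}
\end{definition}

Let $P^\theta$ be the fixed lattice of $\theta$, and let $\Ins=\{i\in I:\theta\alpha_i=-\alpha_i\}$. Given $\gamma_i,\sigma_i\in\kk$ for $i\notin X$, let $B_{\gamma,\sigma}$ be the subalgebra generated by $U_X$, the $K_\mu$ with $\mu\in P^\theta$, and
\begin{equation}\label{eq:Bi}
B_i=F_i+\gamma_i\,T_{w_X}(E_{\tau i})K_i^{-1}+\sigma_iK_i^{-1},\qquad i\notin X.
\end{equation}

\begin{definition}\label{def:admissible}
The \textit{datum} $(X,\tau,\gamma,\sigma)$ is \textit{admissible} if $(X,\tau)$ is a generalized Satake diagram and the following hold.
\begin{itemize}
\item[(A1)] All $\gamma_i$ are non-zero, and $\sigma_i=0$ for $i\notin\Ins$.
\item[(A2)] If $\alpha_i$ is orthogonal to $\alpha_{\tau i}$ and to $Q_X$, then $\gamma_i=\gamma_{\tau i}$.
\item[(A3)] If $i,j\in\Ins$, $a_{ij}$ is odd and $\sigma_j\neq0$, then for some odd $k$ with $1\leq k\leq-a_{ij}$ we have
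\begin{equation}\label{eq:exceptional}
(q_i-q_i^{-1})^2\sigma_i^2=-q_i\gamma_i\,(q_i^k+2+q_i^{-k}).
\end{equation}
\end{itemize}
\end{definition}

In \cite{BK19,RV20} the hypothesis of (A3) is simply not allowed to occur. The following is the main construction of \cite{AV22}, which extends \cite{BK19,RV20}. We use it only to know that our list has no superfluous entries.

\begin{thm}[Appel--Vlaar]\label{thm:existence}
Let $P$ be the weight lattice (of a realization compatible with $\tau$, outside finite type). For every admissible datum with $\sigma=0$, there is a universal $K$-matrix $J$ such that $Jv_\lambda$ has weight $w_X\lambda$ for all $\lambda$, and $C_J$ contains the elements \eqref{eq:Bi}.
\end{thm}

Normalizations of $\psi$ in the literature differ by conjugation by a character $g$ of $P$. This is harmless: replacing $(\psi,J)$ by $(\operatorname{Ad}(g)\psi,gJ)$ preserves both \eqref{eq:K} and $C_J$.

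\section{Monodromy around a line defect}\label{sec:monodromy}

In this section and the next, we fix an arbitrary universal $K$-matrix $J$ and write $C=C_J$. Our first task is to find an involution $\theta$ and a subset $X$.

\subsection{Wrapping a strand around the defect}

For $V\in\cO$, define the \textit{monodromy} on $U\otimes V$ and its \textit{coefficients} by
\[
\cK=\bR\,J_2\,\cR,\qquad \cK_{f,v}=(\id\otimes f)\,\cK(1\otimes v)\in U\qquad(v\in V,\ f\in V^*).
\]

\begin{lem}\label{lem:monodromy}
The coefficients of $\cK$ and of $\cK^{-1}$ lie in $C$, and
\begin{equation}\label{eq:cK}
(\Delta\otimes\id)\cK=\bR_{23}\,\cK_{13}\,\cR_{23},\qquad(\id\otimes\Delta)\cK=\cK_{13}\,\cR^\psi_{23}\,\cK_{12}.
\end{equation}
\end{lem}
\begin{proof}
Since $\psi$ reverses the coproduct, $(\Delta\otimes\id)\bR=\bR_{23}\bR_{13}$. This gives the first identity. For the second, \eqref{eq:K} gives
\[
(\id\otimes\Delta)\cK=\bR_{13}J_3\,\big(\bR_{12}\cR^\psi_{23}\cR_{13}\big)\,J_2\cR_{12}.
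\]
The bracket equals $\cR_{13}\cR^\psi_{23}\bR_{12}$, as we see by applying $\psi$ to the second leg of the Yang--Baxter equation $\cR_{21}\cR_{23}\cR_{13}=\cR_{13}\cR_{23}\cR_{21}$.

By naturality $J$ commutes with the braiding, so $\cR J_2\cR^\psi J_1=J_1\bR J_2\cR$. This says that $(\psi\otimes\id)(\cK)\,J_1=J_1\cK$. Hence every coefficient $u$ of $\cK^{\pm1}$ satisfies $Ju=\psi(u)J$. By the first identity in \eqref{eq:cK}, these coefficients span a coideal.
\end{proof}

\subsection{The involution of a defect}

\begin{prop}\label{prop:shape}
There is an element $w\in W$ with the following properties.
\begin{enumerate}
\item For every dominant $\lambda$, all weights of $Jv_\lambda$ are $\geq w\lambda$, and the component $x_\lambda$ of weight $w\lambda$ is non-zero.
\item The isometry $\theta=-\tau w$ satisfies $\theta^2=1$, and $K_\mu\in C$ if and only if $\mu\in P^\theta$.
\end{enumerate}
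\end{prop}
\begin{proof}
Choose an injective homomorphism $\xi:P\to\mathbf R$ which is positive on the simple roots. Let $\nu(\lambda)$ be the weight of $Jv_\lambda$ on which $\xi$ is smallest, and let $x_\lambda$ be the corresponding component. By \eqref{eq:K} and \eqref{eq:R},
\[
J(v_\lambda\otimes v_\mu)=\psi(K_\mu)Jv_\lambda\otimes Jv_\mu .
\]
The left side lies in the submodule $V_{\lambda+\mu}$ generated by $v_\lambda\otimes v_\mu$. Therefore $\nu$ is additive, and $x_\lambda\otimes x_\mu\in V_{\lambda+\mu}$.

Fix a regular dominant weight $\rho$. The braiding acts on $V_{2\rho}\subset V_\rho\otimes V_\rho$ by $q^{(\rho,\rho)}$, so $\cR(x_\rho\otimes x_\rho)=q^{(\rho,\rho)}x_\rho\otimes x_\rho$. Only $\Theta_0$ contributes to the component of weight $(\nu(\rho),\nu(\rho))$. Hence $\nu(\rho)$ and $\rho$ have the same norm. Choose $w\in W$ such that $\rho'=w^{-1}\nu(\rho)$ is dominant. Then $\rho'\leq\rho$ and $(\rho+\rho',\rho-\rho')=0$, which forces $\rho'=\rho$.

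For any dominant $\lambda$, the weight $\lambda'=n\rho-\lambda$ is dominant for large $n$. The inequalities $w^{-1}\nu(\lambda)\leq\lambda$ and $w^{-1}\nu(\lambda')\leq\lambda'$ add up to an equality. Thus $\nu(\lambda)=w\lambda$.

Let $f_\lambda$ be a functional on $V_\lambda$ supported in weight $w\lambda$, with $f_\lambda(x_\lambda)=1$. The operator $\bR$ does not lower weights in the second leg, and $Jv_\lambda$ has no weight below $w\lambda$. So
\begin{equation}\label{eq:corner}
\cK_{f_\lambda,v_\lambda}=K_{\lambda+\theta\lambda}\in C .
\end{equation}
Since $K_\mu$ is group-like, it lies in $C$ exactly when $JK_\mu=\psi(K_\mu)J$, that is, when
\begin{equation}\label{eq:criterion}
(\mu,\zeta+\tau\zeta')=0\quad\text{whenever $J$ has a non-zero matrix entry from weight $\zeta$ to weight $\zeta'$.}
\end{equation}
Take $\zeta$ dominant and $\zeta'=w\zeta$. We find that $K_\mu\in C$ implies $(\mu,\zeta-\theta\zeta)=0$ for all such $\zeta$, and hence $\theta\mu=\mu$. Applied to \eqref{eq:corner}, this gives $\theta^2=1$. Conversely, the weights $\lambda+\theta\lambda$ span $P^\theta\otimes\Q$, and \eqref{eq:criterion} is linear in $\mu$. This proves (2).

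An orthogonal involution is determined by its fixed space. So (2) shows that $\theta$, and hence $w$, does not depend on $\xi$. If $\zeta$ is a weight of $Jv_\lambda$, then $\xi(\zeta-w\lambda)\geq0$ for every allowed $\xi$. Thus $\zeta\geq w\lambda$, which proves (1).
\end{proof}

\subsection{First order coefficients}

Fix a regular dominant weight $\lambda$, and write $v=v_\lambda$.

\begin{lem}\label{lem:first-order}
Let $i\in I$.
\begin{enumerate}
\item The algebra $C$ contains an element $F_i+Y_iK_i^{-1}$ with $Y_i\in U^+$, such that every non-zero weight of $Y_i$ is $\leq-\theta\alpha_i$. If $\theta\alpha_i<0$, then $Y_i$ is not a scalar.
\item If $\theta\alpha_i>0$, then $C$ contains $(E_i+a)K_i^{-1}$ for some $a\in\kk$.
\end{enumerate}
Each of these elements is $K_{\lambda+\theta\lambda}^{-1}$ times a coefficient of $\cK$.
\end{lem}
\begin{proof}
(1) By \eqref{eq:R} we have $\cR(1\otimes F_iv)=K_{\lambda-\alpha_i}\otimes F_iv+c\,K_\lambda F_i\otimes v$, with $c\neq0$. Put $y=JF_iv$. Applying $\bR J_2$ and then $f_\lambda$, we obtain
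\[
\cK_{f_\lambda,F_iv}=c\,K_{\lambda+\theta\lambda}\,(F_i+Y_iK_i^{-1}),\qquad Y_i\in U^+.
\]
Here $Y_i$ can have the weight $\tau\beta$ only if $y$ has the weight $w\lambda-\beta$.

To bound the weights of $y$, consider the highest weight vector $z=F_iv\otimes v-q^{-(\lambda,\alpha_i)}v\otimes F_iv$ of weight $2\lambda-\alpha_i$. By Proposition \ref{prop:shape}, $2w\lambda-w\alpha_i$ is the smallest weight of $Jz$. On the other hand, \eqref{eq:K} gives
\begin{equation}\label{eq:Jz}
Jz=\psi(K_\lambda)y\otimes Jv-q^{-(\lambda,\alpha_i)}\big(\psi(K_{\lambda-\alpha_i})Jv\otimes y+c\,\psi(K_\lambda F_i)Jv\otimes Jv\big).
\end{equation}
In the bracket, the first leg has only weights $\geq w\lambda$. Suppose that $y$ has the weight $w\lambda-\beta$ with $\beta>0$. Then $Jz$ has a non-zero component of weight $(w\lambda-\beta,w\lambda)$. Hence $\beta\leq w\alpha_i$, that is, $\tau\beta\leq-\theta\alpha_i$.

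Suppose that $Y_i$ is a scalar. Apply $Ju=\psi(u)J$ to $v$, with $u=F_i+Y_iK_i^{-1}$. We get $y\in U^{\geq0}Jv$, so all weights of $y$ are $\geq w\lambda$. By \eqref{eq:Jz}, all weights of $Jz$ are $\geq2w\lambda$. Thus $w\alpha_i<0$, that is, $\theta\alpha_i>0$.

(2) Put $j=\tau^{-1}i$. Then $(w\lambda,\alpha_j)=-(\lambda,\theta\alpha_i)<0$, so $E_jx_\lambda\neq0$. Choose a functional $f$ supported in weight $w\lambda+\alpha_j$, with $f(E_jx_\lambda)\neq0$. Only the components of $Jv$ of weights $w\lambda$ and $w\lambda+\alpha_j$ contribute to $\cK_{f,v}$. They give $\cK_{f,v}=K_{\theta\lambda-\alpha_i}(c'E_i+c'')K_\lambda$ with $c'\neq0$.
\end{proof}

\begin{prop}\label{prop:X}
Let $X=\{i\in I:\theta\alpha_i>0\}$. Then $U_X\subset C$, the set $X$ is of finite type, $w=w_X$, and $(X,\tau)$ satisfies Definition \ref{def:GSat}(1).
\end{prop}
\begin{proof}
Let $j\in X$. By Lemma \ref{lem:first-order}, $C$ contains $(E_j+a)K_j^{-1}$ and $F_j+bK_j^{-1}$ for some scalars $a,b$. As $\theta\alpha_j\neq-\alpha_j$, there is $\mu\in P^\theta$ with $(\mu,\alpha_j)\neq0$. Conjugation by $K_\mu$ preserves $C$ and separates the summands. So $E_jK_j^{-1}$ and $F_j$ lie in $C$, and hence so does
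\[
E_jK_j^{-1}F_j-q_j^2F_jE_jK_j^{-1}=q_j^2\,\frac{1-K_j^{-2}}{q_j-q_j^{-1}} .
\]
Proposition \ref{prop:shape}(2) now gives $\theta\alpha_j=\alpha_j$ and $K_j^{\pm1}\in C$. Thus $U_X\subset C$.

The set $X=\{j:w\alpha_j<0\}$ is the descent set of $w$, so it is of finite type. We claim that $ww_X$ sends every simple root to a positive root. This is clear for $\alpha_j$ with $j\in X$. Let $i\notin X$. We have just seen that $w=-\tau^{-1}$ on $Q_X$, so $wQ_X=Q_{\tau^{-1}X}$. The positive root $w\alpha_i$ therefore has a positive coefficient outside $\tau^{-1}X$. The root $ww_X\alpha_i\in w\alpha_i+wQ_X$ has the same coefficient, so it is positive too.

Hence $w=w_X$. It follows that $\tau=-w_X$ on $Q_X$, so $\tau$ preserves $X$ and commutes with $w_X$. Finally, $\tau^2=\theta^2=1$.
\end{proof}

\section{Reconstruction of the coideal subalgebra}

In this section, we determine $C$ and prove Theorem \ref{main:class}. Put $B_j=F_j$ for $j\in X$, and $B_i=F_i+Y_iK_i^{-1}$ for $i\notin X$. Let $C_+\subset C$ be the subalgebra generated by $U_X^+$ and the $K_\mu$ with $\mu\in P^\theta$.

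\subsection{An Iwasawa decomposition}\label{subsec:Iwasawa}

\begin{prop}\label{prop:Borel}
We have $C\cap U^{\geq0}=C_+$.
\end{prop}
\begin{proof}
Since $\Delta(U^+K_\mu)\subset U\otimes U^+K_\mu$, the coideal $C\cap U^{\geq0}$ is the sum of its intersections with the spaces $U^+K_\mu$. Suppose that $yK_\mu\in C$ with $y\in U^+$. The first formula in \eqref{eq:r} gives
\begin{equation}\label{eq:derive}
r_i(y)K_{\mu+\alpha_i}\in C\qquad(i\in I).
\end{equation}
For $j\in X$, the element $[y,F_j]K_\mu$ is a linear combination of $yK_\mu F_j$ and $F_jyK_\mu$, so it lies in $C$. The second formula in \eqref{eq:r} then gives $r_j'(y)K_\mu\in C$.

We claim that $y\in U_X^+$. Otherwise, take a counterexample $yK_\mu$ in which $y$ has minimal degree. Then $r_i(y)$ and $r'_j(y)$ lie in $U^+_X$ for all $i\in I$ and $j\in X$. Let $y_\beta$ be a component of $y$ with $\beta\notin Q_X$. Comparing weights, we find $r_i(y_\beta)\in U_X^+$ for all $i$, and $r'_j(y_\beta)=0$ for $j\in X$. By (F1), each $r_i(y_\beta)$ is killed by every $r'_j$, $j\in I$, and so is a scalar. By (F1) again, $\beta$ is a simple root. Thus
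\[
y=y'+\sum_{i\notin X}c_iE_i,\qquad y'\in U^+_X,
\]
with some $c_i\neq0$. Choose a dominant $\zeta$ which is orthogonal to $\alpha_i$ exactly when $i\in X$. Then $w\zeta=\zeta$, so $Jv_\zeta$ is a non-zero multiple of $v_\zeta$. The relation $JyK_\mu=\psi(yK_\mu)J$ shows that $v_\zeta$ is an eigenvector of $\psi(y)$. But $\psi(y)v_\zeta=\varepsilon(y)v_\zeta+\sum c_iF_{\tau i}v_\zeta$, a contradiction.

Finally, let $y\in U_X^+$ be non-zero. By (F1), repeated use of \eqref{eq:derive} gives $K_{\mu+\beta}\in C$ for some $\beta\in Q_X$. Hence $\mu\in P^\theta$.
\end{proof}

For a word $\bi=(i_1,\dots,i_n)$ in $I$, write $F_\bi=F_{i_1}\cdots F_{i_n}$ and $B_\bi=B_{i_1}\cdots B_{i_n}$. Fix a set $\cW$ of words such that the $F_\bi$ with $\bi\in\cW$ form a basis of $U^-$. Filter $U$ by the degree in the $F_i$. Then $B_\bi$ has leading term $F_\bi$, so the $B_\bi$ with $\bi\in\cW$ form a basis of $U$ as a right $U^{\geq0}$-module.

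\begin{prop}\label{prop:basis}
We have $C=\bigoplus_{\bi\in\cW}B_\bi\,C_+$.
\end{prop}
\begin{proof}
Let $u=\sum B_\bj u_\bj\in C$ with $u_\bj\in U^{\geq0}$, and let $\bi$ be a longest word with $u_\bi\neq0$. Define a functional by $\eta(F_\bj y)=\delta_{\bi\bj}\,\varepsilon(y)$ for $\bj\in\cW$ and $y\in U^{\geq0}$. Since $\Delta(B_i)\in1\otimes F_i+U\otimes U^{\geq0}$, we have $(\id\otimes\eta)\Delta(u)=u_\bi$. So $u_\bi\in C\cap U^{\geq0}=C_+$. Subtract $B_\bi u_\bi$ and repeat.
\end{proof}

\subsection{The generators}

\begin{prop}\label{prop:generators}
For $i\notin X$, the element $B_i$ is the only element of $C$ in $F_i+U^+K_i^{-1}$. It has the form \eqref{eq:Bi}, with parameters satisfying (A1). Moreover, for all $i\in I$, $j\in X$ and $\mu\in P^\theta$,
\begin{equation}\label{eq:cross}
K_\mu B_i=q^{-(\mu,\alpha_i)}B_iK_\mu,\qquad[E_j,B_i]=\delta_{ij}\frac{K_j-K_j^{-1}}{q_j-q_j^{-1}}.
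\end{equation}
\end{prop}
\begin{proof}
The relations \eqref{eq:cross} are clear for $i\in X$, so let $i\notin X$. Since $\alpha_i\notin P^\theta$, Proposition \ref{prop:Borel} gives $C\cap U^+K_i^{-1}=0$. This proves uniqueness. It also proves \eqref{eq:cross}, because $K_\mu B_iK_\mu^{-1}-q^{-(\mu,\alpha_i)}B_i$ and $[E_j,B_i]$ lie in this intersection.

For $j\in X$, extracting the coefficient of $E_jK_i^{-1}$ in the second leg of $\Delta(B_i)$ gives $r_j(Y_i)K_jK_i^{-1}\in C$. As $\alpha_j-\alpha_i\notin P^\theta$, we conclude that
\begin{equation}\label{eq:rY}
r_j(Y_i)=0\qquad(j\in X).
\end{equation}

Let $\beta$ be a weight of $Y_i$. By \eqref{eq:cross}, $\beta+\alpha_i$ is orthogonal to $P^\theta$, so it is negated by $\theta$. By Lemma \ref{lem:first-order} we have $0\leq\beta\leq w_X\alpha_{\tau i}$, which leaves two cases.
\begin{itemize}
\item If $\beta\in Q_X$, then \eqref{eq:rY} and (F1) give $\beta=0$. In this case $i\in\Ins$.
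\item If $\beta\in\alpha_{\tau i}+Q_X$, then $\beta+\alpha_i$ and $\alpha_i-\theta\alpha_i$ are both negated by $\theta$, and they differ by an element of $Q_X\subset P^\theta$. So they are equal, and $\beta=w_X\alpha_{\tau i}$.
\end{itemize}

By (F3), $T_{w_X}(E_{\tau i})$ has weight $w_X\alpha_{\tau i}$ and is killed by the $r_j$ with $j\in X$. We check that it spans the space of such elements. By (F2), the dimension of this space is the multiplicity of $-w_X\alpha_{\tau i}$ in $U^-/\sum_{j\in X}U^-F_j$. This quotient of the Verma module of highest weight $0$ is integrable over $U_X$. The multiplicity therefore equals that of $-\alpha_{\tau i}$, which is one.

Thus $Y_i=\gamma_iT_{w_X}(E_{\tau i})+\sigma_i$. We have $\gamma_i\neq0$ because $Y_i$ is not a scalar.
\end{proof}

\subsection{Constraints on the datum}

Let $i\neq j$ lie in $\Ins$, and put $m=-a_{ij}$. Note that $B_i=F_i+(\gamma_iE_i+\sigma_i)K_i^{-1}$, and likewise for $j$. Write $[n]$ for the quantum integers in base $q_i$. Define polynomials in $x,y$ by $p_{-1}=0$, $p_0=1$ and
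\begin{equation}\label{eq:p}
p_{k+1}=(x-q_i^{2k-m}y)\,p_k-\gamma_i\,q_i^{2k-m}[k][m-k+1]\,p_{k-1},
\end{equation}
and put $p=p_{m+1}$. Let $\mathsf L$ and $\mathsf R$ denote left and right multiplication by $B_i$. The first part of the next lemma is a form of the known deformed Serre relation (compare \cite{BB10,CLW21}).

\begin{lem}\label{lem:Serre}
\begin{enumerate}
\item We have $p(\mathsf L,\mathsf R)B_j=0$. The top degree part of this relation is the quantum Serre polynomial in $B_i,B_j$.
\item For $s\in\kk$, we have $p(s,s)=0$ if and only if $m$ is even, or \eqref{eq:exceptional} holds with $s$ in place of $\sigma_i$ for some odd $k$ with $1\leq k\leq m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The top degree part of $p$ is $\prod_{k=0}^m(x-q_i^{2k-m}y)$, which gives the Serre polynomial by the $q$-binomial theorem. Put $Z_0=F_j$ and $Z_{k+1}=F_iZ_k-q_i^{2k-m}Z_kF_i$, so that $Z_{m+1}=0$. We have $K_i^{-1}Z_k=q_i^{2k-m}Z_kK_i^{-1}$, and by induction $[E_i,Z_k]=[k][m-k+1]Z_{k-1}K_i$. Therefore
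\[
B_iZ_k-q_i^{2k-m}Z_kB_i=Z_{k+1}+\gamma_i\,q_i^{2k-m}[k][m-k+1]\,Z_{k-1}.
\]
Comparing with \eqref{eq:p} gives $Z_k=p_k(\mathsf L,\mathsf R)F_j$, and so $p(\mathsf L,\mathsf R)F_j=0$. It follows that
\[
p(\mathsf L,\mathsf R)B_j=p(\mathsf L,\mathsf R)\big((\gamma_jE_j+\sigma_j)K_j^{-1}\big)=\sum_nB_i^nu_n,\qquad u_n\in U^+\,\kk[K_i^{\pm1}]\,K_j^{-1}.
\]
By Proposition \ref{prop:basis}, each $u_n$ lies in $C_+$. No element of $\Z\alpha_i-\alpha_j$ is fixed by $\theta$, so every $u_n$ is zero.

(2) This is Koornwinder's eigenvalue computation \cite{Koo93}, which we recall. Let $V(m)$ be the simple module of dimension $m+1$ over $U_{\{i\}}$, and put $b(y)=F_i+(\gamma_iE_i+y)K_i^{-1}$. This operator is tridiagonal on $V(m)$, and \eqref{eq:p} shows that $p=\det(x-b(y))$. Write $y=y(z)=c(z-z^{-1})$, where $c^2=q_i\gamma_i/(q_i-q_i^{-1})^2$ and $z$ is an indeterminate.

On $V(1)$ the characteristic polynomial is $x^2-[2]xy+y^2-q_i\gamma_i$, with roots $y(q_i^{\pm1}z)$. We have $\Delta(b(y))=b(y)\otimes K_i^{-1}+1\otimes b(0)$. By induction, the eigenvalues on $V(m)\subset V(1)^{\otimes m}$ are among the $y(q_i^kz)$ with $k=-m,-m+2,\dots,m$. As $z\to\infty$ the operator $b(y)/y$ tends to $K_i^{-1}$, so each occurs exactly once. Hence $p=\prod_k(x-y(q_i^kz))$. Finally, $y(z)=y(q_i^kz)$ if and only if $k=0$ or $z^2=-q_i^{-k}$. The condition $z^2=-q_i^{\pm k}$ is equivalent to $y(z)^2=-c^2(q_i^k+2+q_i^{-k})$.
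\end{proof}

\begin{prop}\label{prop:admissible}
The datum $(X,\tau,\gamma,\sigma)$ is admissible.
\end{prop}
\begin{proof}
Applying $\varepsilon$ to Lemma \ref{lem:Serre}(1) gives $\sigma_j\,p(\sigma_i,\sigma_i)=0$. By Lemma \ref{lem:Serre}(2), this is (A3).

In the situation of (A2) we have $B_i=F_i+\gamma_iE_{\tau i}K_i^{-1}$, and similarly for $\tau i$. Then
\[
(q_i-q_i^{-1})[B_i,B_{\tau i}]=\gamma_i(K_{\tau i}-K_{\tau i}^{-1})K_i^{-1}-\gamma_{\tau i}(K_i-K_i^{-1})K_{\tau i}^{-1}.
\]
This element lies in $C_+$, and $\alpha_i+\alpha_{\tau i}\notin P^\theta$. So the coefficient $\gamma_{\tau i}-\gamma_i$ of $K_i^{-1}K_{\tau i}^{-1}$ vanishes.

It remains to check Definition \ref{def:GSat}(2). Suppose that $\theta\alpha_i=-\alpha_i-\alpha_j$ with $j\in X$ and $a_{ij}=-1$. Comparing norms gives $a_{ji}=-1$. By \eqref{eq:rY}, $Y_i$ is a non-zero multiple of $Y=E_jE_i-q_i^{-1}E_iE_j$.

Let $M$ be the Verma module with highest weight vector $e$ of weight $2\alpha_i+\alpha_j$. This weight is negated by $\theta$, so $C_+$ acts on $e$ through $\varepsilon$. By Proposition \ref{prop:basis}, $M\cong C\otimes_{C_+}\kk$. Hence there is a functional $\ell$ on $M$ with $\ell(e)=1$ and $\ell(um)=\varepsilon(u)\ell(m)$ for all $u\in C$ and $m\in M$. In particular, $\ell(F_jm)=0$ and $\ell(F_im)=-\ell(Y_iK_i^{-1}m)$. Applying $\ell$ to the Serre relation $F_i(F_iF_j-[2]F_jF_i)e+F_jF_i^2e=0$, we find
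\[
\ell\big(Y(F_iF_j-[2]F_jF_i)e\big)=0 .
\]
Now $F_je$ is a highest weight vector, so $YF_iF_je=0$. A direct computation gives $YF_jF_ie=-q_i^{-1}[3]e$. Thus $[2][3]=0$, which is absurd.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:classification}
Let $J$ be a $\tau$-twisted universal $K$-matrix.
\begin{enumerate}
\item There is a unique admissible datum $(X,\tau,\gamma,\sigma)$ such that $Jv_\lambda$ has weight $w_X\lambda$ for all dominant $\lambda$, and $C_J=B_{\gamma,\sigma}$. In particular, $\tau^2=1$.
\item The algebra $B_{\gamma,\sigma}$ is generated by the coefficients of $\cK$ and the $K_\mu$ with $\mu\in P^\theta$.
\item The universal $K$-matrices with the same datum are exactly the operators $gJ$ with $g\in\operatorname{Hom}(P/Q,\kk^\times)$.
\end{enumerate}
\end{thm}
\begin{proof}
Propositions \ref{prop:basis}, \ref{prop:generators} and \ref{prop:admissible} show that $C=B_{\gamma,\sigma}$ for an admissible datum. The weights of $Jv_\lambda$ lie between $w_X\lambda$ and $\lambda$, so $Jv_\lambda$ belongs to the simple $U_X$-module $U_Xv_\lambda$. For $j\in X$ we have $F_jJv_\lambda=JE_{\tau j}v_\lambda=0$. Hence $Jv_\lambda$ is a lowest weight vector of this module, of weight $w_X\lambda$. This property determines $X$, and Proposition \ref{prop:generators} then determines $\gamma$ and $\sigma$. This proves (1). Part (2) follows from Lemma \ref{lem:first-order}.

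Let $J'$ have the same datum. Extremal weight spaces are one-dimensional, so $J'v_\lambda=g(\lambda)Jv_\lambda$ for some $g(\lambda)\in\kk^\times$. Since $V_\lambda=Cv_\lambda$ and both operators intertwine $C$ in the same way, $J'=g(\lambda)J$ on all of $V_\lambda$. By \eqref{eq:K}, $g(\nu)=g(\lambda)g(\mu)$ whenever $V_\nu\subset V_\lambda\otimes V_\mu$. Taking $\nu=\lambda+\mu$ shows that $g$ extends to a character of $P$. Taking $\mu=\lambda$ regular and $\nu=2\lambda-\alpha_i$ shows that $g(\alpha_i)=1$. Conversely, multiplication by such a character preserves \eqref{eq:K} and the datum.
\end{proof}

\section{Changing the label on the defect}

In this section, we prove Theorem \ref{main:twist}. Let $J$ be a universal $K$-matrix with datum $(X,\tau,\gamma,0)$, and keep the notation $C$, $C_+$, $B_i$ and $\cK$. Let $\sigma$ be such that $(X,\tau,\gamma,\sigma)$ is admissible, and put $\sigma_j=0$ for $j\in X$.

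\begin{lem}\label{lem:character}
There is a character $\chi:C\to\kk$ which equals $\varepsilon$ on $C_+$ and satisfies $\chi(B_i)=\sigma_i$ for all $i$.
\end{lem}
\begin{proof}
Let $\widetilde C$ be the algebra generated by $C_+$ and symbols $b_i$, $i\in I$, subject to \eqref{eq:cross}. It maps onto $C$ by $b_i\mapsto B_i$. For $i\neq j$, the Serre polynomial in $B_i,B_j$ has vanishing leading term in $U$. By Proposition \ref{prop:basis} it equals $\sum B_\bi u_\bi$, where $u_\bi\in C_+$ and $\bi$ runs over shorter words in $i,j$. Let $\rho_{ij}\in\widetilde C$ be the corresponding relation. By uniqueness of the expansion, each $K_\mu$ with $\mu\in P^\theta$ acts on $\rho_{ij}$ by conjugation through the weight $-(1-a_{ij})\alpha_i-\alpha_j$. If $i,j\in\Ins$, we take instead for $\rho_{ij}$ the relation of Lemma \ref{lem:Serre}(1).

The Serre relations present $U^-$. By induction on length, $\widetilde C/(\rho_{ij})$ is therefore spanned by the spaces $b_\bi C_+$ with $\bi\in\cW$. By Proposition \ref{prop:basis}, it is isomorphic to $C$.

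By (A1), the stated values define a character $\chi$ of $\widetilde C$. We check that it kills each $\rho_{ij}$.
\begin{itemize}
\item If neither index lies in $\Ins$, then $\chi$ agrees on $b_i$, $b_j$ and $C_+$ with the counit of $C$. The latter kills $\rho_{ij}$.
\item If exactly one index lies in $\Ins$, then the weight of $\rho_{ij}$ is not orthogonal to $P^\theta$. Conjugation by some $K_\mu$ thus rescales $\rho_{ij}$ non-trivially, so $\chi(\rho_{ij})=0$.
\item If both lie in $\Ins$, then $\chi(\rho_{ij})=\sigma_j\,p(\sigma_i,\sigma_i)$. This vanishes by (A3) and Lemma \ref{lem:Serre}(2). \qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{thm:twist}
The operator $J^\chi=(\chi\otimes\id)\cK$ is a universal $K$-matrix with datum $(X,\tau,\gamma,\sigma)$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:monodromy}, $J^\chi$ is well defined, natural and invertible. Applying $\chi$ to the second identity in \eqref{eq:cK} gives \eqref{eq:K}. All weights of $J^\chi v_\lambda$ are $\geq w_X\lambda$, and by \eqref{eq:corner} its component of weight $w_X\lambda$ is $x_\lambda$. So $J^\chi$ has the same diagram $(X,\tau)$ as $J$.

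Consider the algebra homomorphism $\pi=(\chi\otimes\id)\Delta:C\to U$. It fixes $K_\mu$ for $\mu\in P^\theta$. By the first identity in \eqref{eq:cK}, it sends the coefficients of $\cK$ to those of the monodromy of $J^\chi$. Lemma \ref{lem:first-order} then gives $\pi(B_i)\in C_{J^\chi}$ for $i\notin X$.

The element $\Delta(B_i)-B_i\otimes K_i^{-1}$ has its first leg in $C\cap U^{\geq0}=C_+$, where $\chi=\varepsilon$. Since $\varepsilon(B_i)=0$, we obtain $\pi(B_i)=B_i+\sigma_iK_i^{-1}$. By the uniqueness in Proposition \ref{prop:generators}, the parameters of $J^\chi$ are $(\gamma,\sigma)$.
\end{proof}

\section{Examples}

In this final section, we return to finite type and to the familiar forms of the reflection equation.

\subsection{The conjecture of Regelskis and Vlaar}\label{subsec:finite}

Let $\mathfrak g$ be semisimple, with $P$ between the root and weight lattices. Let $\tau_0=-w_I$, and let $\psi_0$ be the automorphism of $U$ associated with $\tau_0$. The \textit{half-twist} of Kirillov--Reshetikhin and Levendorskii--Soibelman, in the form given in \cite{ST09}, is a natural automorphism $t$ of the forgetful functor with
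\[
tut^{-1}=\psi_0(u),\qquad\Delta(t)=(t\otimes t)\,\cR_{21}^{-1}.
\]
To reach this normalization, one inverts the half-twist if necessary and multiplies it by a character of $P$. We let a diagram automorphism $\varphi$ act on $U$ by permuting the generators.

\begin{cor}\label{cor:finite}
Let $\cJ$ be a natural automorphism of the forgetful functor with
\begin{equation}\label{eq:twisted}
\Delta(\cJ)=\cR_{21}\,\cJ_2\,(\varphi\otimes\id)(\cR)\,\cJ_1 ,
\end{equation}
and let $B$ be a coideal subalgebra with $\cJ b=\varphi(b)\cJ$ for all $b\in B$. Then $\varphi^2=1$, and there is an admissible datum $(X,\tau_0\varphi,\gamma,\sigma)$ with the following properties.
\begin{enumerate}
\item We have $B\subset B_{\gamma,\sigma}$, and $\cJ b=\varphi(b)\cJ$ for all $b\in B_{\gamma,\sigma}$.
\item The datum determines $\cJ$ up to a character of $P/Q$.
\item If $B$ contains the first leg of $(\id\otimes\varphi)(\cR_{21})\,\cJ_2\,\cR$, then $B$ and the $K_\mu$ with $\mu\in P^\theta$ generate $B_{\gamma,\sigma}$.
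\end{enumerate}
\end{cor}
\begin{proof}
Put $J=t\cJ$ and $\psi=\psi_0\varphi$. Then \eqref{eq:twisted} is equivalent to \eqref{eq:K}, and $\cJ u=\varphi(u)\cJ$ is equivalent to $Ju=\psi(u)J$. Moreover, $\cK=t_2\,(\id\otimes\varphi)(\cR_{21})\,\cJ_2\,\cR$. Now apply Theorem \ref{thm:classification}, noting that $\tau_0$ is an involution commuting with $\varphi$.
\end{proof}

By Theorems \ref{thm:existence} and \ref{thm:twist}, every admissible datum occurs. For $\varphi=\id$, the solutions of \eqref{eq:twisted} correspond to the characters of the reflection equation algebra $\mathcal O_q(G)$ \cite{KS09}. For simply connected $G$, these characters are thus classified, up to the centre of $G$, by the admissible data with $\tau=\tau_0$.

\begin{example}\label{eg:B}
Take Type $\mathrm B_n$ with $n\geq3$ and $\alpha_n$ short, and let $X=\varnothing$ and $\varphi=\id$. Every node $j$ has a long neighbour $i$, for which $a_{ij}=-1$. So the parameter sets of \cite{BK19,RV20} allow only $\sigma=0$. Condition (A3) has exactly the following further solutions:
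\[
\sigma_i^2=-\frac{q_i\gamma_i}{q_i-2+q_i^{-1}}\quad(1\leq i<n),\qquad\sigma_n\text{ arbitrary}.
\]
For each $\gamma$, this gives one-parameter families of solutions of the untwisted equation \eqref{eq:standard}.
\end{example}

\subsection{Orthogonal and symplectic groups}

Let $V$ be as in Theorem \ref{main:BCD}, and let $P$ be the lattice generated by its weights. In the symplectic case put $\widetilde U=U$. In the orthogonal case let $\widetilde U=U\rtimes\langle s\rangle$ be the quantum group of $\mathrm O_N$. Here $s$ is a group-like involution. For odd $N$ it is central and acts on $V$ by $-1$, and for even $N$ it induces the diagram symmetry. We use the theorem of Lehrer--Zhang \cite{LZ06} that $\End_{\widetilde U}(V^{\otimes n})$ is generated by the braidings.

\begin{cor}\label{cor:BCD}
Every invertible solution $A$ of \eqref{eq:RE} is a scalar multiple of one of the following:
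\begin{enumerate}
\item $\cJ|_V$, where $\cJ$ is as in Corollary \ref{cor:finite} with $\varphi=\id$;
\item in Type D, $s\cJ|_V$, where $\cJ$ is as in Corollary \ref{cor:finite} with $\varphi=\operatorname{Ad}(s)$.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{eq:RE}, the operator $A_1$ and the braidings $\check R_a$ define an action of the braid group of Type $\mathrm B_n$ on $V^{\otimes n}$. Put $y_1=A_1$, $y_{a+1}=\check R_ay_a\check R_a$ and $A^{(n)}=y_1\cdots y_n$. This is the full twist of $n$ strands together with the defect. So it commutes with all braidings, and on $V^{\otimes m}\otimes V^{\otimes n}$ we have
\begin{equation}\label{eq:fusion}
A^{(m+n)}=\cR_{21}\,A^{(n)}_2\,\cR\,A^{(m)}_1 .
\end{equation}
The trivial summand of $V\otimes V$ is an eigenspace of $\check R$, so $A^{(2)}$ preserves it and its complement. Rescale $A$ so that $A^{(2)}$ is the identity on the trivial summand. By \eqref{eq:fusion} and naturality of the braiding, the family $A^{(n)}$ then also commutes with cups and caps.

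The space $\operatorname{Hom}_{\widetilde U}(V^{\otimes m},V^{\otimes n})$ vanishes if $m+n$ is odd. Otherwise, cups and caps identify it with $\End_{\widetilde U}(V^{\otimes(m+n)/2})$. So the family $A^{(n)}$ commutes with all $\widetilde U$-morphisms. It therefore extends to a natural automorphism $\mathcal A$ of the forgetful functor on the semisimple category of $\widetilde U$-modules generated by $V$, and $\mathcal A$ satisfies \eqref{eq:standard}. This settles the symplectic case.

In the orthogonal case, we can write uniquely $\mathcal A=\cJ^++s\cJ^-$ with $\cJ^\pm$ natural on $\cO$. Let $D$ be the one-dimensional module on which $U$ acts trivially and $s$ acts by $-1$. Evaluating \eqref{eq:standard} on tensor products with $D$ gives
\[
\cJ^+-s\cJ^-=\mathcal A|_D\cdot(\cJ^++s\cJ^-).
\]
Hence one of $\cJ^\pm$ vanishes. If $\mathcal A=\cJ^+$, then $\cJ^+$ satisfies \eqref{eq:twisted} with $\varphi=\id$. If $\mathcal A=s\cJ^-$, then $\cJ^-$ satisfies \eqref{eq:twisted} with $\varphi=\operatorname{Ad}(s)$. For odd $N$, we have $\operatorname{Ad}(s)=\id$ and $s|_V=-1$, so we are again in case (1).
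\end{proof}

Conversely, all the operators in Corollary \ref{cor:BCD} satisfy \eqref{eq:RE}, since their extensions to $V\otimes V$ commute with the braiding.

\end{document}
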